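\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Erd\H{o}s-Szekeres by a greedy partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Denote by $ES(n)$ the least number of points in general position in the plane that forces $n$ of them to be in convex position. Norin and Yuditsky~\cite{NY} and Mojarrad and Vlachos~\cite{MV} proved that
$$\limsup_{n \to \infty} \frac{ES(n)}{\binom{2n-5}{n-2}}\le \frac{7}{8}.$$
We give a short, self-contained proof. After a projective transformation, we split the points into three parts and bound each part by the classical theorem on cups and caps. The parts contribute $\frac12$, $\frac14$ and $\frac18$.
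\end{abstract}

\section{Introduction}

This note concerns a question that goes back to 1935.

\vskip 10pt
\noindent {\bf The Erd\H{o}s-Szekeres problem.}
Given $n \geq 3$, how large is the least number $ES(n)$ such that among any $ES(n)$ points in the plane, no three on a line, some $n$ are in convex position?
\vskip 10pt

Erd\H{o}s and Szekeres~\cite{ES35,ES60} placed $ES(n)$ between $2^{n-2}+1$, which they believed to be the true value, and $\binom{2n-4}{n-2}+1$. After improvements by Chung and Graham~\cite{CG98} and by Kleitman and Pachter~\cite{KP98}, T\'oth and Valtr~\cite{TV98,TV05} lowered the upper bound to $\binom{2n-5}{n-2}+1$. Vlachos~\cite{V15} gained a further asymptotic factor of $\frac{29}{32}$, and Norin and Yuditsky~\cite{NY} replaced this factor by $\frac78$. Mojarrad and Vlachos~\cite{MV} reached the same constant with an explicit bound.

Far stronger estimates have since been found. Suk~\cite{Suk} proved that $ES(n)=2^{n+o(n)}$. The error term in the exponent was reduced to $O(\sqrt{n\log n})$ by Holmsen, Mojarrad, Pach and Tardos~\cite{HMPT}, and recently to $O(n^{1/3})$ by Hu, Shao and Shen~\cite{HSS}. The surveys~\cite{MS00,TV05} describe the earlier history and related questions.

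Our aim is a simpler proof of the theorem of Norin and Yuditsky. The argument also yields the explicit bound of Mojarrad and Vlachos.

\begin{theorem}[\cite{NY,MV}]\label{thm:main}
For every $n\geq 5$ we have $ES(n)\leq \binom{2n-5}{n-2}-\binom{2n-8}{n-3}+2$. In particular,
$$\limsup_{n \to \infty} \frac{ES(n)}{\binom{2n-5}{n-2}}\le \frac{7}{8}.$$
\end{theorem}

Like \cite{V15,NY,MV}, we start from the reduction of T\'oth and Valtr and exploit a forbidden configuration of two cups and a cap, which originates with Vlachos. In~\cite{NY} and~\cite{MV} this configuration is excluded by a nested case analysis. The count is then completed in~\cite{NY} by bounding and deleting a set of exceptional points and encoding each remaining point by two words. In~\cite{MV} it is completed by a double induction on an auxiliary extremal function. The proofs in~\cite{Suk,HMPT} rest instead on a positive fraction Erd\H{o}s-Szekeres theorem, Dilworth's theorem and two ways of joining convex chains, while~\cite{HSS} uses an encoding by lattice paths and an iterated selection among these paths.

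None of this machinery is needed here, for two reasons. First, two observations about the points below a single line exclude the configuration directly. Second, if the partition in the original proof of Erd\H{o}s and Szekeres is chosen greedily, then the exceptional points never arise, and the count reduces to adding three binomial coefficients. Section~\ref{sec:split} introduces the partition, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Splitting points}\label{sec:split}

All point sets are finite and in \emph{general position}, that is, no three points are collinear. Whenever we speak of cups and caps, the points have distinct $x$-coordinates. We write $p<q$ if $p$ is to the left of $q$, and $s(p,q)$ for the slope of the line $pq$.

For $t\geq 2$, points $p_1<p_2<\dots<p_t$ form a \emph{$t$-cup} if
$$s(p_1,p_2)<s(p_2,p_3)<\dots<s(p_{t-1},p_t),$$
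and a \emph{$t$-cap} if all these inequalities are reversed. In both cases $p_1$ is the \emph{start} and $p_t$ is the \emph{end}. We omit $t$ when the number of points does not matter. Any three points form either a cup or a cap, cups and caps are in convex position, and any two or more points of a cup again form a cup. A set is \emph{$(a,b)$-free} if it contains no $a$-cup and no $b$-cap.

Erd\H{o}s and Szekeres~\cite{ES35} split a set with no $a$-cup by setting aside an endpoint of every $(a-1)$-cup. In the following variant a point is set aside only when this is forced, which gives the additional information in~(ii).

\begin{lemma}\label{lem:split}
Let $a\geq 3$, and let $P$ contain no $a$-cup. Then $P$ has a partition into sets $A$ and $S$ such that
\begin{itemize}
\item[(i)] $A$ contains no $(a-1)$-cup,
\item[(ii)] every $q\in S$ is the start of an $(a-1)$-cup $W_q$ whose other points all lie in $A$, and
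\item[(iii)] every cap in $P$ whose end lies in $S$ can be extended to the right by a point of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Scan $P$ from right to left. Put the current point in $S$ if it starts an $(a-1)$-cup whose other points are already in $A$, and put it in $A$ otherwise. This ensures (i) and (ii). For (iii), let $p$ and $q\in S$ be the last two points of a cap, and let $r$ be the second point of $W_q$. Since $(p,W_q)$ is not an $a$-cup, $(p,q,r)$ is a cap. Hence $r$ extends the given cap.
\end{proof}

The theorem on cups and caps follows in the usual way.

\begin{theorem}[\cite{ES35}]\label{thm:cupscaps}
For $a,b\geq 2$, an $(a,b)$-free set has at most $\binom{a+b-4}{a-2}$ points.
\end{theorem}

\begin{proof}
If $a=2$ or $b=2$, the set has at most one point. Otherwise Lemma~\ref{lem:split} splits it into an $(a-1,b)$-free set $A$ and an $(a,b-1)$-free set $S$. Induction on $a+b$ and Pascal's identity give the bound.
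\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $n\geq 5$. We first recall the reduction of T\'oth and Valtr, together with its proof.

\begin{lemma}[\cite{TV98}]\label{lem:TV}
If a set $X$ of $m+1$ points has no $n$ points in convex position, then there is a set $P$ of $m$ points, with distinct $x$-coordinates, that has no $n$ points in convex position and no $(n-1)$-cap.
\end{lemma}

\begin{proof}
Choose coordinates in which a vertex $o$ of the convex hull of $X$ is the origin and the other points of $X$ satisfy $y>0$. On this half-plane the projective map $\varphi(x,y)=(x/y,-1/y)$ is injective and takes segments to segments, so it preserves general position and convex position. Let $P=\varphi(X-\{o\})$. Its points have distinct $x$-coordinates, because no two points of $X-\{o\}$ are collinear with $o$.

Suppose that $\varphi(Y)$ is an $(n-1)$-cap for some $Y\subseteq X-\{o\}$. For each $z\in Y$ there is a line through $\varphi(z)$, say with slope $\alpha$ and intercept $\beta$, that has the rest of the cap strictly below it. Equivalently, the function $\alpha x+\beta y+1$ vanishes at $z$ and is positive on $Y-\{z\}$. It is also positive at $o$. Thus each $z\in Y$ is a vertex of the convex hull of $Y\cup\{o\}$. So is $o$, and $X$ has $n$ points in convex position, a contradiction.
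\end{proof}

From now on $P$ is a set with no $n$ points in convex position and no $(n-1)$-cap. In particular, $P$ has no $n$-cup. The \emph{chord} of a cup is the segment from its start to its end. A cup together with a point directly above its chord is in convex position, and so
\begin{equation}\label{e:chord}
\text{no point of $P$ lies directly above the chord of an $(n-1)$-cup in $P$.}
\end{equation}

The next claim describes the forbidden configuration. Its statement, which grew out of~\cite{V15}, is Claim~3.3 in the arXiv version of~\cite{NY} and also appears in~\cite[Section~2]{MV}. We give a shorter proof.

\begin{claim}\label{c:key}
Suppose that, in $P$, a point $q$ is the end of an $(n-2)$-cup $V$, the start of an $(n-2)$-cap $U=(q,u,u',\dots)$, and the start of an $(n-1)$-cup $W=(q,\dots,w',w)$. Then $u=w$.
\end{claim}

\begin{proof}
Call a point of $P$ \emph{low} if it lies strictly below the line $qu$. We make two observations.

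\smallskip
(a) \emph{If $(q,y,z)$ is a cup in $P$, then $y$ is low.} Let $v$ precede $q$ in $V$. Since $(v,U)$ is not an $(n-1)$-cap, $s(v,q)<s(q,u)$. If $y$ were not low, then $s(q,u)\leq s(q,y)$, and $(V,y,z)$ would be an $n$-cup.

\smallskip
(b) \emph{If $y$ is low and $y<u$, then $u$ extends every cup in $P$ that ends at $y$.} We have $s(y,u)>s(q,u)>s(u,u')$, so replacing $q$ by $y$ in $U$ gives an $(n-2)$-cap. This cap cannot be extended to the left, so $(x,y,u)$ is a cup for every $x\in P$ with $x<y$.

\smallskip
Suppose that $u<w$. As $u$ is not low, $(q,u,w)$ is a cap by (a). Thus $u$ lies above the chord of $W$, contrary to~\eqref{e:chord}.

Suppose that $w<u$, as in Figure~\ref{fig:key}. By (a), $w'$ is low. By (b), $(q,\dots,w',u)$ is then an $(n-1)$-cup. Its chord is $qu$, so $w$ is low by~\eqref{e:chord}. Applying (b) once more shows that $(W,u)$ is an $n$-cup, a contradiction.
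\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw[gray,dotted,thick] (-2.4,0)--(6.8,0);
\draw[thick] (-1.8,1.4)--(-1,0.5)--(0,0);
\draw[thick] (0,0)--(5,0)--(6.2,-0.8);
\draw[thick] (0,0)--(1,-1.1)--(2.4,-1.5)--(3.9,-1.2);
\draw[dashed] (2.4,-1.5)--(5,0);
\draw[dashed] (3.9,-1.2)--(5,0);
\foreach \p in {(-1.8,1.4),(-1,0.5),(0,0),(5,0),(6.2,-0.8),(1,-1.1),(2.4,-1.5),(3.9,-1.2)}
  \fill \p circle (2pt);
\node[above right] at (-1,0.5) {$v$};
\node[above] at (0.1,0.05) {$q$};
\node[above] at (5,0.05) {$u$};
\node[right] at (6.2,-0.8) {$u'$};
\node[below] at (2.4,-1.55) {$w'$};
\node[below] at (3.9,-1.3) {$w$};
\node at (-1.85,0.7) {$V$};
\node at (2.5,0.3) {$U$};
\node at (0.45,-1.15) {$W$};
\end{tikzpicture}
\end{center}
\caption{\label{fig:key} The case $w<u$. Observation (b) supplies the edge $w'u$ and then the edge $wu$.}
\end{figure}

To use the claim we must keep $u$ and $w$ distinct. As in~\cite{V15,MV}, we do this by placing them on opposite sides of a partition. With the greedy partition this happens automatically.

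Apply Lemma~\ref{lem:split} to $P$ with $a=n$ to obtain $A$ and $S$. Let $C$ be the set of starts of the $(n-3)$-caps contained in $S$, and let $B=S-C$.

\begin{claim}\label{c:parts}
The set $A$ is $(n-1,n-1)$-free, $B$ is $(n,n-3)$-free, and $C$ is $(n-2,n-2)$-free.
\end{claim}

\begin{proof}
The statements about $A$ and $B$ hold by construction. By Lemma~\ref{lem:split}(iii), $S$ contains no $(n-2)$-cap, and so neither does $C$.

Let $q\in C$. Again by (iii), an $(n-3)$-cap in $S$ starting at $q$ extends to an $(n-2)$-cap in $P$. The second point of this cap lies in $S$, as $n-3\geq 2$. By (ii), $q$ also starts the $(n-1)$-cup $W_q$, whose end lies in $A$. These two points are different, so by Claim~\ref{c:key} no $(n-2)$-cup ends at $q$. Hence $C$ contains no $(n-2)$-cup.
\end{proof}

It remains to add up the parts. Claim~\ref{c:parts}, Theorem~\ref{thm:cupscaps} and three applications of Pascal's identity give
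\begin{align*}
|P|=|A|+|B|+|C|&\leq \binom{2n-6}{n-3}+\binom{2n-7}{n-2}+\binom{2n-8}{n-4}\\
&=\binom{2n-5}{n-2}-\binom{2n-8}{n-3}.
\end{align*}
By Lemma~\ref{lem:TV}, a set with no $n$ points in convex position exceeds this bound by at most one, which proves the first assertion of Theorem~\ref{thm:main}. The second follows because
$$\binom{2n-8}{n-3}\bigg/\binom{2n-5}{n-2}=\frac{(n-2)(n-3)(n-4)}{(2n-5)(2n-6)(2n-7)}\longrightarrow\frac18$$
as $n\to\infty$. \qed

\end{document}
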